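# Sharp $L^1$ Stability Estimates for Conservation Laws with Nonconvex Flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a scalar conservation law with strictly convex flux, the sharp $L^1$ estimate of Liu–Yang, Dafermos and Goatin–LeFloch controls the flux of the difference of two entropy solutions through the waves of these solutions. We prove that this estimate holds, with the same dissipation, when the flux has one inflection point of finite order. We also show that it fails for $f(u)=u^2-u^4$. For polynomial fluxes the answer is complete: the estimate holds on all bounded sets of states if and only if $f''$ keeps its sign or has a single real zero. Finally, the estimate for the $p$-th power of the flux through the waves holds for every smooth $f$ if and only if $p\ge2$.

## 1. Introduction

This paper concerns the distance between two entropy solutions $u,v$ of
$$
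\partial_tu+\partial_xf(u)=0,\qquad x\in\mathbb R,\ t>0, \tag{1.1}
$$
when $f$ is not convex. The solutions have bounded variation and take values in a compact interval $K$. We set
$$
\psi=v-u,\qquad V=TV(u(0))+TV(v(0)),
$$
and assume that $\psi(0)\in L^1$. Divided differences are written $f[x,y]$ and $f[x,y,z]$. Then
$$
\partial_t\psi+\partial_x(a\psi)=0,\qquad a=f[u,v]. \tag{1.2}
$$
The waves of $u$ travel with speed $\lambda^u=f[u_-,u_+]$, where $u_\pm$ are the one-sided limits in $x$. The flux of $\psi$ through them is $F^u=(a_--\lambda^u)\psi_-$. With $F^v$ defined likewise, put
$$
M_p(t)=\int_{\mathbb R}|F^u|^p\,|\partial_xu(t)|+\int_{\mathbb R}|F^v|^p\,|\partial_xv(t)|. \tag{1.3}
$$

For strictly convex $f$, T.-P. Liu and Yang [15] found a weighted $L^1$ distance whose decay controls $M_1$. Such weights are central to the stability theory for genuinely nonlinear systems [6, 11]. The scalar result was extended to all solutions of bounded variation by Dafermos [8] and by Goatin and LeFloch [9, Theorem 3.5]. It gives
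$$
\int_0^\infty M_1(t)\,dt\le C\,V\,\|\psi(0)\|_{L^1}. \tag{1.4}
$$
Conversely, suppose that (1.4) holds. Then $\Phi(t)=\|\psi(t)\|_{L^1}+\int_t^\infty M_1$ depends only on $u(t)$ and $v(t)$, and satisfies
$$
\|\psi\|_{L^1}\le\Phi\le(1+CV)\|\psi\|_{L^1},\qquad \Phi(t)+\int_s^tM_1\le\Phi(s)\quad(s\le t). \tag{1.5}
$$
So (1.4) is equivalent to the existence of a functional with the properties (1.5).

H. Liu and Yang [14] and Jiang and Yang [12] state the construction of such a functional for general flux as an open problem, and present their own functionals as partial answers. LeFloch [13] showed that $a$ has no rarefaction-shocks for any flux, and built a weight in which waves are measured by the jump of $a$. At an undercompressive jump of $u$ one has $|a_+-a_-|=|u_+-u_-||F^u|/|\psi_-\psi_+|$, so the dissipation produced by such a weight is quadratic in $F^u$.

Our results are the following.

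1. The estimate (1.4) holds, with $C=C(f,K)$ and no smallness assumption, if $f''$ has only one zero in $K$ and this zero has finite order (Theorem 5.1). This covers $u^3$, $u^5$ and the Buckley–Leverett flux.
2. It fails, even with a constant depending on $V$, if $f$ admits a shock that can split or a shock with a degenerate tangency (Theorem 6.1). Hence no functional satisfying (1.5) exists for general flux.
3. For polynomial $f$, (1.4) holds on every $K$ if and only if $f''$ keeps its sign or has exactly one real zero (Corollary 6.2).
4. The analogous bound for $M_2$ holds for every $C^2$ flux (Theorem 3.1), and no exponent $p<2$ has this property.

The bound for $M_2$ is in the spirit of [13]. We prove it for exact solutions, with a constant involving only $\sup|f''|$, because it shows that our counterexample is sharp. Unlike [9], we do not obtain an explicit weight. We also leave open the case of a fixed interval $K$ that contains several zeros of $f''$ but neither configuration of Theorem 6.1.

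When $f$ is convex, the mass of $\psi$ crosses a given wave at most once. Otherwise it can cross back and forth. Three observations let us control these crossings when there is one inflection point. First, $\psi$ is a superposition of paths whose speeds have bounded variation. Second, rarefaction waves spread, so such a path cannot recross many of them. Third, the flux through the other waves is controlled by the flux through rarefactions.

Section 2 treats piecewise constant solutions and constructs the superposition, using shifts of fronts as in [5] and the area functional of Bianchini and Bressan [2]. Section 3 contains the estimate for $M_2$. Section 4 proves the geometric lemma on recrossings, and Section 5 the estimate (1.4). Section 6 gives the counterexample and the classification.

Throughout, $\|\cdot\|$ is the $L^1$ norm and $\Lambda=\sup_K|f''|$. Since $u(0)$ and $v(0)$ have the same limits at infinity, all values of $u$ and $v$ lie in an interval of length at most $V$.

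## 2. Weighted Norms and Paths for Piecewise Constant Solutions

Fix $h>0$ and replace $f$ by its piecewise affine interpolant on $h\mathbb Z$. Step data with values in $h\mathbb Z$ produce entropy solutions with finitely many fronts and interactions [7, 10]. We call them *grid solutions*. A front $\alpha$ has states $\alpha_\pm$, jump $[\alpha]=\alpha_+-\alpha_-$, strength $|\alpha|$, position $x_\alpha(t)$ and speed $\lambda_\alpha=f[\alpha_-,\alpha_+]$. Its chord is the vector $e_\alpha=[\alpha](1,\lambda_\alpha)$.

In a *binary interaction*, a front $\alpha$ and its right neighbor $\beta$, with $\lambda_\alpha\ge\lambda_\beta$, are replaced by the fronts $\gamma_1,\dots,\gamma_k$ that solve their Riemann problem. There are two types.

- If the two jumps have the same sign, the fronts *merge* into one.
- Otherwise there is a *cancellation* of size $\omega=\min(|\alpha|,|\beta|)\ge h$. The total strengths of increasing and of decreasing fronts both drop by $\omega$.

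We resolve every multiple interaction into successive binary ones, allowing fronts of zero duration. This process terminates, since each step lowers the total variation or, failing that, the number of fronts.

The *base* of an interaction is the outgoing front in a merger, and the stronger incoming front in a cancellation. The state intervals of the other fronts partition that of the base. By the entropy condition, their chords form a polygon lying on one side of the chord of the base.

**Lemma 2.1.** *In a binary interaction the following hold.*

*(i) The outgoing speeds are at least $\lambda_\alpha$ if $\alpha$ is the base, and at most $\lambda_\beta$ if $\beta$ is the base. If $k\ge1$, then $e_{\gamma_j}=\mu_je_\alpha+\nu_je_\beta$ with $\mu_j,\nu_j\ge0$ and $\sum\mu_j=\sum\nu_j=1$.*

*(ii) We have*
$$
\Big|\sum_j[\gamma_j]\lambda_{\gamma_j}^2-[\alpha]\lambda_\alpha^2-[\beta]\lambda_\beta^2\Big|\le\frac\Lambda2\Big(|e_\alpha\wedge e_\beta|-\sum_{i<j}|e_{\gamma_i}\wedge e_{\gamma_j}|\Big). \tag{2.1}
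$$

*Proof.* The inequalities on the speeds follow from the entropy condition for the base. If $k=1$, take $\mu_1=\nu_1=1$. If $k>1$, we have a cancellation with $\lambda_\alpha>\lambda_\beta$. The outgoing jumps have the sign of the base, so the inequalities on the speeds place each $e_{\gamma_j}$ in the cone spanned by $e_\alpha$ and $e_\beta$. Since $\sum e_{\gamma_j}=e_\alpha+e_\beta$, this proves (i).

Let $H\ge0$ be the vertical distance between the polygon and the chord of the base, as a function of the state. Comparing areas shows that the bracket on the right of (2.1) equals $2\int H$. Since the sum of the chords is conserved, we may subtract the speed of the base from all speeds on the left. The left-hand side is therefore $\int(H')^2$. At a vertex between intervals of lengths $d_1$ and $d_2$, the jump of $H'$ is at most $\Lambda(d_1+d_2)/2$ in modulus. Summation by parts gives $\int(H')^2\le\Lambda\int H$. ∎

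Now let $u,v$ be grid solutions whose data agree outside a bounded set. After an arbitrarily small translation of $v$, no front of $u$ overlaps a front of $v$ on a time interval. At a front of either solution, $F=(a_\pm-\lambda)\psi_\pm$ is the same on both sides. Explicitly,
$$
F=\psi_-\psi_+f[u_-,u_+,v]\ \text{ at a front of }u,\qquad F=-\psi_-\psi_+f[v_-,v_+,u]\ \text{ at a front of }v. \tag{2.2}
$$
If $\psi_-\psi_+<0$, the entropy condition gives $a_-\ge\lambda\ge a_+$, and the front is called a *Lax front*. If $\psi_-\psi_+>0$, it is called *undercompressive*. We write $\mathcal L$ and $\mathcal U$ for these two sets of fronts.

At an undercompressive front, the *incoming* side is the left one if $a_\pm\ge\lambda$, and the right one otherwise. For a function $w$ we set $\Delta w=w_{\rm out}-w_{\rm in}$. The next lemma is the weighted balance of [9, Section 2].

**Lemma 2.2.** *We have $2\int_0^T\sum_{\mathcal L}|F|\,dt\le\|\psi(0)\|$. If $w$ is piecewise constant and jumps only across fronts, or upward at interaction times, then*
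$$
\int_0^T\sum_{\mathcal U}|F|\,\Delta w\,dt\le(\sup w-\inf w)\,\|\psi(0)\|. \tag{2.3}
$$
*If $\mathcal G$ is the set of all increasing fronts of $u$, or the set of all decreasing ones, then*
$$
\Big|\int_0^T\sum_{\alpha\in\mathcal G\cap\mathcal U,\ \psi>0}|\alpha|\,F_\alpha\,dt\Big|\le V\|\psi(0)\|. \tag{2.4}
$$

*Proof.* Between interactions,
$$
\frac d{dt}\int|\psi|w\,dx=\sum_{\mathcal U}|F|\Delta w-\sum_{\mathcal L}|F|(w_-+w_+).
$$
Using the weights $1$ and $\sup w-w$ gives the first two claims. For (2.4), let $-w(x,t)$ be $\mathbf 1_{\psi>0}$ times the total strength of the fronts of $\mathcal G$ to the right of $x$. Then do the same with the fronts to the left. ∎

For $\theta\in\mathbb R$, let $z^\theta$ be the grid solution with data $v(0)$ on $x<\theta$ and $u(0)$ on $x>\theta$. Its total variation is at most $2V$.

**Proposition 2.3.** *For almost every $\theta$ with $\psi(\theta,0)\ne0$, there is a random path $y_\theta$ running along the fronts of $z^\theta$, such that*
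$$
\psi(t)\,dx=\int\psi(\theta,0)\,\mathbb E\big[\delta_{y_\theta(t)}\big]d\theta,\qquad (a\psi)(t)\,dx=\int\psi(\theta,0)\,\mathbb E\big[y_\theta'(t)\,\delta_{y_\theta(t)}\big]d\theta. \tag{2.5}
$$
*The first identity holds for all $t$ and the second for almost all $t$. If $p_\beta$ is the probability that $y_\theta$ uses the front $\beta$, then*
$$
\sum_{\text{interactions of }z^\theta}\Big|\sum_{\rm out}p_\beta\lambda_\beta-\sum_{\rm in}p_\beta\lambda_\beta\Big|\le\Lambda V. \tag{2.6}
$$

*Proof.* The speeds belong to a finite set, and the number of interactions is bounded independently of $\theta$. By induction, each interaction is determined by comparing finitely many affine functions of $\theta$. So the $\theta$-axis splits into finitely many intervals, on each of which the pattern of fronts is fixed and the interaction points are affine in $\theta$. Inside these intervals, define
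$$
p_\beta=-[\beta]\,\partial_\theta x_\beta/\psi(\theta,0).
$$
Initially $p_\beta=|\beta|/|\psi(\theta,0)|$ for the fronts issuing from $x=\theta$, and $p_\beta=0$ for the others.

For all fronts through an interaction point $(x_*,t_*)$ we have $\partial_\theta x_\beta=\partial_\theta x_*-\lambda_\beta\partial_\theta t_*$. Hence
$$
p_\beta=c_1[\beta]+c_2[\beta]\lambda_\beta, \tag{2.7}
$$
with $c_1,c_2$ common to these fronts. Lemma 2.1 gives $p_{\gamma_j}=\mu_jp_\alpha+\nu_jp_\beta$, so all the $p_\beta$ are nonnegative. If there is no outgoing front, (2.7) gives $p_\alpha+p_\beta=0$, so both vanish.

Start the path with the initial probabilities above. Let it pass from $\alpha$ to $\gamma_j$ with probability $\mu_j$, and from $\beta$ to $\gamma_j$ with probability $\nu_j$. It then uses each front $\beta$ with probability $p_\beta$. For a test function $\phi$, differentiate $\int\phi\,z^\theta(t)\,dx$ and $\int\phi\,f(z^\theta(t))\,dx$ in $\theta$, and integrate over $\mathbb R$. This gives (2.5).

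For (2.6), consider the area functional of [2],
$$
\mathcal A=\sum_{\{\beta,\gamma\}}\big|[\beta]p_\gamma-[\gamma]p_\beta\big|,
$$
summed over pairs of fronts present at a given time. Initially $\mathcal A\le2V$. At an interaction, the sum of the terms involving a front that does not take part cannot increase, by Lemma 2.1(i). By (2.7), the remaining terms drop by $|c_2|$ times the bracket in (2.1). The corresponding term of (2.6) is $|c_2|$ times the left-hand side of (2.1). Summing over the interactions gives (2.6). ∎

We approximate general data in two stages. Sampling on a fine mesh of a large interval gives step data that agree outside a bounded set and have no larger total variation. These data converge in $L^1_{\rm loc}$, and their difference converges in $L^1$. We then round their values to $h\mathbb Z$. At both stages the solutions converge in $C([0,T];L^1_{\rm loc})$, by stability with respect to the data and the flux [10].

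**Lemma 2.4.** *If $u,v$ are weak solutions of bounded variation and $\eta$ is smooth, then*
$$
\partial_t\big(\eta(u)\psi\big)+\partial_x\big(\eta(u)a\psi\big)=F^u\,\partial_x\eta(u). \tag{2.8}
$$
*Consequently, $\int_0^TM_1$ is lower semicontinuous under bounded $L^1_{\rm loc}$ convergence of such solutions.*

*Proof.* The chain rule in $BV$ [16] gives $\partial_t\eta(u)=-\lambda^u\partial_x\eta(u)$. By the product rule and (1.2), the left-hand side of (2.8) is $\partial_x\eta(u)$ times the mean of $(a_\pm-\lambda^u)\psi_\pm$. These two values agree $|\partial_xu|$-almost everywhere, by the jump relation for (1.2).

Take $\eta(u)=u$, and then exchange $u$ and $v$. This expresses $\int_0^TM_1$ as the sum of the total masses of two distributions that depend continuously on $(u,v)$. ∎

Grid solutions are weak solutions of (1.1), so the lemma applies to them. If $f$ is convex or concave, (2.2) shows that all terms in (2.4) have the same sign. Lemmas 2.2 and 2.4 then recover (1.4), even if $f''$ has zeros.

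## 3. A Quadratic Estimate for General Flux

**Theorem 3.1.** *There is an absolute constant $C$ such that, for every $f\in C^2$ and all entropy solutions $u,v$ of bounded variation,*
$$
\int_0^\infty M_2\,dt\le C\Lambda V^3\|\psi(0)\|. \tag{3.1}
$$
*If $u(0)\le v(0)$, then for $U=u$ and for $U=v$ we also have*
$$
\int_0^\infty\!\!\int_{\mathbb R}\psi_-\,(a_--\lambda^U)^2\,|\partial_xU|\,dt\le C\Lambda V^2\|\psi(0)\|. \tag{3.2}
$$

To pass to the limit we follow level curves, as in the wave representation of [3].

**Lemma 3.2.** *Let grid solutions $U^h$, uniformly bounded and of uniformly bounded variation, converge to $U$ in $L^1_{\rm loc}$. Let $Q(x,t,\sigma)\ge0$ be continuous, convex in $\sigma$, and compactly supported in $x$. Then*
$$
\int_0^T\!\!\int Q(x,t,\lambda^U)\,|\partial_xU|\,dt\le\liminf_{h\to0}\int_0^T\sum_{\alpha\text{ of }U^h}|\alpha|\,Q(x_\alpha,t,\lambda_\alpha)\,dt.
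$$

*Proof.* Pass to a sequence that realizes the lower limit and converges almost everywhere. For almost every level $\zeta$, the fronts whose state interval contains $\zeta$ form $N^h(\zeta)$ uniformly Lipschitz curves issuing from $t=0$. We have $\int N^h\,d\zeta=TV(U^h(0))$. Let $I^h(\zeta)$ be the sum of the integrals of $Q$ along these curves. The quantity under the lower limit is $\int I^h\,d\zeta$.

Fix $\epsilon>0$ and $\zeta$, and suppose that $\liminf(I^h+\epsilon N^h)(\zeta)$ is finite. Along a subsequence realizing it, $N^h$ is constant, and each curve either escapes to infinity or converges, together with its final time, to a curve $x_i$. For almost every $\zeta$, the function $\chi=\mathbf 1_{U>\zeta}$ then satisfies
$$
\partial_x\chi=\sum\pm\delta_{x_i(t)},\qquad \partial_t\chi=-\sum\pm x_i'\,\delta_{x_i(t)}.
$$
Also $\partial_t\chi=-\lambda^U\partial_x\chi$, by the coarea formula. Lipschitz curves have equal speeds almost everywhere on the set where they coincide. Convexity therefore gives
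$$
\iint Q(x,t,\lambda^U)|\partial_x\chi|\,dt\le\sum_i\int Q(x_i,t,x_i')\,dt\le\liminf(I^h+\epsilon N^h)(\zeta).
$$
Integrate in $\zeta$, use the coarea formula and Fatou's lemma, and let $\epsilon\to0$. ∎

*Proof of Theorem 3.1.* Let $\bar u\ge u,v$ be the solution with data $\max(u(0),v(0))$, and set
$$
G(x,t,\sigma)=(\bar u-u)\big(f[u,\bar u]-\sigma\big)^2+(\bar u-v)\big(f[v,\bar u]-\sigma\big)^2.
$$
If $u\le v$, then $G=\psi(a-\sigma)^2$. In general
$$
\psi(a-\sigma)=(\bar u-u)(f[u,\bar u]-\sigma)-(\bar u-v)(f[v,\bar u]-\sigma),
$$
so that $\psi^2(a-\sigma)^2\le2VG$. It thus suffices to prove, for $U\in\{u,v\}$, that
$$
\int_0^T\!\!\int G(x-,t,\lambda^U)\,|\partial_xU|\,dt\le C\Lambda V^2\|\psi(0)\|. \tag{3.3}
$$

First consider grid solutions, and apply Proposition 2.3 to the pair $(u,\bar u)$. Let $\varrho\ge0$ be a mollifier supported in $(0,\epsilon)$, and let $\Theta(x)=\int_{-\infty}^x\varrho$. We use an interaction functional of Bony's type [4],
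$$
E(t)=\sum_{\alpha\text{ of }U}\ \sum_{\beta\text{ of }z^\theta}|\alpha|\,p_\beta\,(\lambda_\beta-\lambda_\alpha)\,\Theta(x_\alpha-x_\beta).
$$
Any two speeds differ by at most $\Lambda V$, so $|E|\le\Lambda V^2$. A merger in $U$ leaves $E$ unchanged. A cancellation of size $\omega$ in $U$ changes it by at most $2\omega\Lambda V$. By (2.6), the interactions of $z^\theta$ change it by at most $C\Lambda V^2$ in total. Integrating $E'$ between interactions, we get
$$
\int_0^T\sum_{\alpha,\beta}|\alpha|\,p_\beta\,(\lambda_\beta-\lambda_\alpha)^2\varrho(x_\alpha-x_\beta)\,dt\le C\Lambda V^2.
$$
Since the pair is ordered, (2.5) and Jensen's inequality give, for every $\sigma$,
$$
(\bar u-u)(f[u,\bar u]-\sigma)^2\,dx\le\int(\bar u-u)(\theta,0)\sum_\beta p_\beta(\lambda_\beta-\sigma)^2\,\delta_{x_\beta}\,d\theta.
$$
Argue in the same way for $(v,\bar u)$, and note that $\|\bar u(0)-u(0)\|+\|\bar u(0)-v(0)\|=\|\psi(0)\|$. This yields
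$$
\int_0^T\sum_\alpha|\alpha|\,(\varrho*G)(x_\alpha,t,\lambda_\alpha)\,dt\le C\Lambda V^2\|\psi(0)\|.
$$
Along the approximations, $\varrho*G$ converges locally uniformly to a continuous function. After a cutoff in $x$, Lemma 3.2 extends this inequality to exact solutions. Letting $\epsilon\to0$ and using Fatou's lemma gives (3.3). ∎

## 4. Crossings of Rarefaction Fans

A *fan* is a triangle $\{(x_0+\zeta(t-t_0),t):t_0<t\le t_1,\ \zeta\in Z\}$, where $[t_0,t_1]\subset[0,T]$ and $Z\subset(0,\infty)$ is a bounded open interval. It is a union of *rays*, one for each slope $\zeta$, and we measure sets of rays by $d\zeta$.

**Lemma 4.1.** *Consider finitely many pairwise disjoint fans. Let $y:[0,T]\to\mathbb R$ be continuous and piecewise affine, with $y'\ge0$, and let $\mathcal N$ be the number of times it meets a given ray. Let $\gamma$ be positive and nonincreasing on $(0,\infty)$, with $\Gamma(\zeta)=\int_0^\zeta\gamma$ finite. Then*
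$$
\int_{\rm rays}\mathcal N\,\gamma(\zeta)\,d\zeta\le3\int_{\rm rays}\gamma(\zeta)\,d\zeta+64\,TV\big(\Gamma(y')\big). \tag{4.1}
$$

*Proof.* At a vertex, define $y'$ as the larger one-sided derivative. Almost every ray is met only transversally and away from the vertices, so the directions of its crossings alternate. Call a crossing *inner* if $y'<\zeta$ there and it is neither the first nor the last on its ray. If $\mathcal N_*$ counts the inner crossings, then $\mathcal N\le2\mathcal N_*+3$.

**Step 1: Nodes.** A *node* is a pair $(\sigma,J)$, where $J$ is a component of $\{y'<\sigma\}$ whose closure lies in $(0,T)$. We measure nodes by $d\sigma$ times counting measure. At the left end of $J$, the function $y'$ jumps down across $\sigma$. Hence
$$
\int_{\rm nodes}\gamma(\sigma)\,d\sigma\le TV(\Gamma(y')). \tag{4.2}
$$
To a node we attach the region $R=\{(t,\tau):t\in J,\ y'(t)<\tau<\sigma\}$, its area $S$, and its depth $D=S/|J|$. Only finitely many intervals $J$ occur, and any two are nested or disjoint.

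An inner crossing $c$ of a ray of slope $\zeta$ determines the node $(\zeta,J_c)$ whose interval contains the crossing time. Denote its region, area and depth by $R_c$, $S_c$ and $D_c$. At the preceding and following crossings we have $y'>\zeta$. So the ray exists throughout $\overline{J_c}$, and there it stays within distance $S_c$ of $y$. It is crossed only once in $J_c$.

**Step 2: Spreading a crossing over nodes.** The region $R_c$ is partitioned by the segments $J\times\{\sigma\}$ of the nodes with $\sigma<\zeta$ and $J\subset J_c$. Call such a node *deep for $c$* if $D\ge D_c/2$, and *shallow* otherwise.

Except for finitely many $\sigma$, a shallow node remains shallow when $\sigma$ is slightly raised. So, up to a null set, the shallow segments lie in the union of the regions of the shallow nodes. Two such regions are either nested or lie over disjoint intervals. Their union therefore has area at most $(D_c/2)|J_c|=S_c/2$. Since $\gamma$ is nonincreasing, it follows that
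$$
\gamma(\zeta)\le\frac2{S_c}\int_{\text{nodes deep for }c}|J|\,\gamma(\sigma)\,d\sigma. \tag{4.3}
$$

**Step 3: The load on one node.** Fix a node $(\sigma,J)$ with area $S$ and depth $D$. If it is deep for $c$, then $S_c\ge S$. For $j\ge0$, consider the crossings for which it is deep and $2^jS\le S_c<2^{j+1}S$. Each ray has at most one such crossing. Their intervals are nested, since they all contain $J$, and
$$
|J_c|=S_c/D_c\ge2^jS/(2D)=2^{j-1}|J|.
$$
Let $t_*$ be the right end of the smallest of these intervals. At time $t_*$, all the rays in question have age at least $2^{j-1}|J|$ and lie within distance $2^{j+1}S$ of $y(t_*)$. Since the fans are disjoint, these rays have measure at most $8S/|J|$. Therefore
$$
\int_{\{c\,:\,(\sigma,J)\text{ deep for }c\}}\frac{2|J|}{S_c}\,d\zeta\le\sum_{j\ge0}16\cdot2^{-j}=32.
$$
Integrating (4.3) over all inner crossings and using (4.2), we find $\int\mathcal N_*\gamma\,d\zeta\le32\,TV(\Gamma(y'))$. ∎

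## 5. Sharp $L^1$ Estimate for a Flux with One Inflection Point

**Theorem 5.1.** *Let $f$ be smooth. Suppose that $f''$ has at most one zero in $K$, and that this zero has finite order. Then there is $C=C(f,K)$ such that any two entropy solutions of bounded variation with values in $K$ satisfy*
$$
\int_0^\infty M_1(t)\,dt\le C\,\big(TV(u(0))+TV(v(0))\big)\,\|v(0)-u(0)\|.
$$
*In particular, there is a functional satisfying (1.5).*

By the end of Section 2, we may suppose that $f''$ changes sign. We translate $u$, subtract an affine function from $f$, reflect $x$ if necessary, and modify $f$ away from $K$. This reduces us to
$$
f(0)=f'(0)=0,\qquad f''(u)=u^nb(u),
$$
where $n$ is odd and $b$ is smooth, positive, and constant near infinity. This class of problems is invariant under the two symmetries
$$
(u,v,f)\mapsto(v,u,f),\qquad (u,v,f)\mapsto(-u,-v,-f(-\,\cdot)). \tag{5.1}
$$
In this section, constants depend only on $f$ and $K$. We write $X\asymp Y$ when $X$ equals $Y$ times a factor lying between two positive constants. In particular, $X$ and $Y$ then have the same sign.

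**Lemma 5.2.** *For all $x,y$, the equation $f[x,y,z]=0$ has exactly one root $z=m(x,y)$. The function $m$ is symmetric, and $m(0,0)=0$. On bounded sets, $m$ is Lipschitz, $-\partial_xm\asymp-\partial_ym\asymp1$ away from the origin, and*
$$
f[x,y,z]\asymp A^{n-1}\big(z-m(x,y)\big),\qquad A=\max(|x|,|y|,|z|). \tag{5.2}
$$
*On bounded sets, $s(x,y)=f[x,y]^{1/(n+1)}$ is also Lipschitz, and $s\asymp|x|+|y|$.*

*Proof.* By Rolle's theorem, $f$ minus an affine function cannot have four zeros, counted with multiplicity, unless all of them are at $0$. Also, $f[x,y,z]$ has the sign of $z$ for large $|z|$, locally uniformly in $(x,y)$. So the root exists, is unique, and is locally bounded. Moreover $\partial_zf[x,y,z]>0$ at every zero other than the origin. By symmetry, all three partial derivatives are positive there. The same holds for the model flux with $b\equiv b(0)$.

Write $(x,y,z)=A\xi$. By the integral formula for divided differences, $A^{-n}f[A\xi]$ and $A^{1-n}(\nabla f[\,\cdot\,])(A\xi)$ extend continuously to $A=0$, where they take the values given by the model flux. By compactness, there is $\epsilon>0$ such that all three partial derivatives are $\asymp A^{n-1}$ wherever $|f[x,y,z]|\le\epsilon A^n$. The implicit function theorem now gives the claims on $m$.

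Integration in $z$ gives (5.2) when either of its sides is small compared with $A^n$. Otherwise both sides have size comparable to $A^n$, and they have the same sign. The claims on $s$ follow from $f[x,y]\asymp(|x|+|y|)^{n+1}$ and $|\nabla f[x,y]|\lesssim(|x|+|y|)^n$. ∎

Define the tangency point $\varphi(l)$ by $m(\varphi(l),\varphi(l))=l$. The function $\varphi$ is decreasing and locally Lipschitz, with $\varphi(0)=0$. The function $f[\,\cdot\,,l]$ decreases up to $\varphi(l)$ and increases afterwards. Its smallest minimizer $\varphi_h(l)$ on the grid thus satisfies $|\varphi_h(l)-\varphi(l)|\le h$.

A *rarefaction front* is a front of strength $h$ with $|\alpha_+|>|\alpha_-|$. Consider a Riemann problem with left state $l$ and right state $r<l$.

- If $l\le0$, it is solved by rarefaction fronts.
- If $l>0$, it is solved by one front from $l$ to $\max(r,\varphi_h(l))$, followed by rarefaction fronts.

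The case $r>l$ is symmetric. In particular, a decreasing front that is not a rarefaction front satisfies
$$
\alpha_->0,\qquad \alpha_+\ge\varphi(\alpha_-)-h. \tag{5.3}
$$

**Lemma 5.3.** *At a cancellation of size $\omega$, the outgoing rarefaction fronts have total strength $\lesssim\omega$. Moreover, every path $y$ along the fronts of $z^\theta$ satisfies $TV\big((y')^{1/(n+1)}\big)\lesssim V$.*

*Proof.* We may assume that the base is decreasing and that there are outgoing fronts. The base then has strength at least $2h$, so it satisfies (5.3). The new Riemann data $(l,r)$ differ from its states by at most $\omega$, and $\omega\ge h$. If $l\le0$, all states involved are $O(\omega)$. If $l>0$, then $\varphi_h(l)-r\lesssim\omega$. This proves the first claim. It also shows that the states of the first outgoing front are within $C\omega$ of those of the base.

Along the path, $(y')^{1/(n+1)}$ is the value of $s$ at the states of the current front. We bound its decrease at an interaction of $\alpha$ (left) with $\beta$ (right), using Lemma 2.1(i).

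- Suppose that the path arrives along $\beta$. There is no decrease unless $\beta$ is the base, and then the decrease is $\lesssim\omega$.
- Suppose that it arrives along $\alpha$. There is no decrease if $\alpha$ is the base. In the other two cases the decrease is $\lesssim|\beta|$, because $s$ is Lipschitz.

Let $W\le2V$ be the total strength of the fronts to the right of the path. In the first situation, $W$ increases by at most $C\omega$, where $\omega=0$ for a merger. In the second, its increment is at most $C\omega-|\beta|$. Other interactions do not increase $W$. Since $\sum\omega\le V$, the sum of $|\beta|$ over all occurrences of the second situation is $\lesssim V$.

So the total decrease of $s$ is $\lesssim V$. Its oscillation is also $\lesssim V$, and the claim follows. ∎

Let $u,v$ be grid solutions as in Section 2, whose data have at most $N_0\ge1$ jumps. Set
$$
B=V\|\psi(0)\|+hT(V+N_0).
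$$

**Lemma 5.4.** *We have $\int_0^T\sum|\alpha||F_\alpha|\,dt\lesssim B$, where the sum runs over the rarefaction fronts of $u$ and $v$.*

*Proof.* By symmetry we consider only $u$. If a rarefaction front is not followed by another one, its right state is a local extremum of $u(t)$ or the last state. The number of changes of monotonicity does not increase in time. Hence these fronts contribute $\lesssim hTN_0$.

A *gap* is a pair of adjacent rarefaction fronts, together with a maximal time interval $(t_0,t_1]$ on which they are neighbors. Gaps are created only at $t=0$ and at cancellations. By Lemma 5.3, there are $\lesssim V/h$ of them.

If $c$ is the state inside a gap, the two speeds satisfy $\zeta_1\asymp\zeta_2\asymp|c|^{n+1}$ and $\zeta_2-\zeta_1\asymp h|c|^n$. Attach to the gap the fan over $(t_0,t_1]$ with slopes in $(\zeta_1,\zeta_2)$ and with apex on the left front $\alpha$. This fan lies inside the gap, so the fans are disjoint. With $\gamma(\zeta)=\zeta^{-n/(n+1)}$, we have
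$$
\frac h{\zeta_2-\zeta_1}\asymp\gamma(\zeta)\ \text{ on }(\zeta_1,\zeta_2),\qquad\text{and hence}\qquad\int_{\rm rays}\gamma\,d\zeta\lesssim V.
$$

On a ray $x=r(t)$ of slope $\zeta$, the quantity $(a-\zeta)\psi$ differs from $F_\alpha$ by $\lesssim h+|v(r(t),t)-v(x_\alpha(t),t)|$. Average over the rays of each fan, multiply by $h$, and sum over the gaps. The errors add up to $\lesssim hV$ at each time. It therefore remains to bound
$$
\int_{\rm rays}\gamma(\zeta)\int\big|(a-\zeta)\psi\big|(r(t),t)\,dt\,d\zeta. \tag{5.4}
$$
By (1.2) and (2.5), the inner integral is the total variation in $t$ of
$$
\int_{-\infty}^{r(t)}\psi(x,t)\,dx=\int\psi(\theta,0)\,\mathbb P\big(y_\theta(t)<r(t)\big)\,d\theta.
$$
It is thus at most $\int|\psi(\theta,0)|\,\mathbb E\mathcal N\,d\theta$, where $\mathcal N$ counts the meetings of $y_\theta$ with the ray. All speeds are nonnegative, so Lemmas 4.1 and 5.3 bound (5.4) by $CV\|\psi(0)\|$. ∎

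*Proof of Theorem 5.1.* Until the last step we work with grid solutions. Three states are attached to a front: its own two, and the value of the other solution. Let $A$ be their largest modulus, and let $k$ be their second divided difference divided by $A^{n-1}$. By (5.2), $k\asymp z-m(x,y)$ for any ordering $x,y,z$ of the three states.

Call an undercompressive front *narrowing* if $|\psi_+|<|\psi_-|$, and *widening* otherwise. Set
$$
X_\alpha=\begin{cases}|\alpha||F_\alpha|\,|k|/A&\text{if $\alpha$ is narrowing},\\ |\alpha||F_\alpha|&\text{for every other front.}\end{cases}
$$
Steps 1 and 2 show that $\int_0^T\sum X_\alpha\,dt\lesssim B$. Steps 3 and 4 remove the factor $|k|/A$.

**Step 1: Lax and widening fronts.** Lax fronts are covered by Lemma 2.2, since $|\alpha|\le V$. For widening fronts, (5.1) reduces us to fronts of $u$ with $\psi>0$. These are exactly the decreasing undercompressive fronts of $u$ with $\psi>0$.

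If such a front is not a rarefaction front, then $0<u_-<v$ and
$$
\lambda\le f[u_--h,u_-]\le f[u_-,v],
$$
so $F\ge0$. Hence $\sum|\alpha||F|$ is at most $\sum|\alpha|F$ plus twice the contribution of the rarefaction fronts. We conclude by (2.4) and Lemma 5.4.

**Step 2: A first bound for narrowing fronts.** Apply (2.3) with $w=s(u,v)$, whose oscillation is $\lesssim V$. At a widening front, $|\Delta w|\lesssim|\alpha|$.

At a narrowing front of $u$ with $\psi>0$, we have $a_+-a_-=|\alpha|A^{n-1}k$, and $F$ has the sign of $k$. Thus $\Delta a=|\alpha|A^{n-1}|k|$. Since $a_\pm\lesssim A^{n+1}$, this gives $\Delta w\gtrsim|\alpha||k|/A$. By (5.1), the same holds at all narrowing fronts. Together with Step 1, we obtain
$$
\int_0^T\sum_\alpha X_\alpha\,dt\lesssim B. \tag{5.5}
$$

**Step 3: An inequality at fixed time.** With $m=m(u,v)$, define
$$
g=|\psi|^{n-1}\Big(\big((m-u)(v-m)\big)^+\Big)^2.
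$$
This function is invariant under (5.1). We claim that at every front
$$
g_+-g_-\lesssim X_\alpha+h|\alpha|. \tag{5.6}
$$
We may assume that $g_+>0$, that the front belongs to $u$, and that $\psi_+>0$. Then $P=m_+-u_+$ and $Q=v-m_+$ are positive, with sum $\psi_+$. The monotonicity of $m$ forces $u_+<0<v$. There are three cases.

(a) *The front is increasing.* It is then narrowing, with $A\asymp\psi_-\ge\psi_+$ and $|k|\asymp m_+-u_-\ge P$. Thus $X_\alpha\gtrsim|\alpha|\psi_+^nP^2$. On the left side, $m_--u_-\ge P$ and $v-m_-\ge Q-C|\alpha|$. Hence
$$
g_+-g_-\lesssim\psi_+^{n-1}P^2Q|\alpha|\lesssim X_\alpha.
$$

(b) *It is a decreasing rarefaction front.* Then $u_-=u_++h\le0$, so $A\asymp\psi_-\asymp\psi_+$. Also $|k|\asymp|P-h|$ and $X_\alpha\asymp h\psi_+^{n+1}|k|$. Differentiating $g$ in $u$ gives
$$
g_+-g_-\lesssim h\psi_+^{n+1}P\lesssim X_\alpha+h^2.
$$

(c) *It satisfies (5.3).* Then $u_-\ge m(u_+,u_+)-Ch$. Applying (5.2) to two orderings of $(u_+,u_+,v)$ gives $m(u_+,u_+)-v\asymp P$. So either $P\lesssim h$ or $u_--v\gtrsim P$.

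In the first case $g_+\lesssim h^2$. In the second, the front is a Lax front, with $|\alpha|\ge\psi_+$, $A\gtrsim\psi_+$, and $k\asymp(u_--v)+Q\gtrsim\psi_+$. Hence $X_\alpha\gtrsim\psi_+^{n+2}P\ge g_+$.

This proves (5.6). Since $g$ vanishes for large $|x|$, its jumps at a given time sum to zero. By (5.5),
$$
\int_0^T\sum_\alpha|g_+-g_-|\,dt\lesssim B. \tag{5.7}
$$

**Step 4: The full bound for narrowing fronts.** Apply (2.3) with
$$
w=\min\big((u-m(u,v))^+,\ \psi^+\big).
$$
This is a Lipschitz function of $(u,v)$, with values in $[0,V]$. Widening fronts contribute at least $-CX_\alpha$, and undercompressive fronts with $\psi<0$ contribute nothing.

Consider a narrowing front of $v$ with $\psi>0$, so that $u<v_+<v_-$. If $k>0$, the incoming side is the right one, and $\Delta w\ge0$ because $w$ is nondecreasing in $v$. If $k<0$, the incoming side is the left one, and $w_{\rm in}=0$ because $u<v_+<m(u,v_-)$. In both cases the contribution is nonnegative.

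Now consider a narrowing front of $u$ with $\psi>0$, so that $u_-<u_+<v$. Write $\sigma=|\alpha|$. We claim that
$$
|F|\,\Delta w\ge\sigma F^+-C\big(X_\alpha+|g_+-g_-|\big). \tag{5.8}
$$
Put $\kappa=u_+-m_-$ and $\kappa'=u_--m_+$. Then $\kappa\asymp\kappa'\asymp k$, and
$$
u_--m_-=\kappa-\sigma,\qquad u_+-m_+=\sigma+\kappa',\qquad \psi_-=\sigma+\psi_+,
$$
$$
F\asymp A^{n-1}\psi_-\psi_+\kappa,\qquad g_-=\psi_-^{n-1}\Big(\big((\sigma-\kappa)(\psi_++\kappa)\big)^+\Big)^2.
$$
We have $g_+=0$ whenever $\sigma+\kappa'>0$. Moreover $|u_+|\le|u_+-m(u_+,u_+)|\le|\kappa|+C\psi_-$, and therefore
$$
\psi_-\lesssim A\lesssim\psi_-+|\kappa|.
$$
The claim is trivial if $\kappa=0$. There are four other cases.

(a) *$\kappa<0$.* Then $F<0$ and the incoming side is the right one. There is nothing to prove unless $\sigma+\kappa'>0$. In that case $g_+=0$, $|\kappa|\lesssim\sigma$, $A\asymp\psi_-$, and $w_{\rm in}\le\min(\sigma,\psi_+)$. So
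$$
|F|\,w_{\rm in}\lesssim A^{n-1}\sigma\psi_+^2|\kappa|.
$$
If $|\kappa|\le\psi_+/2$, this is $\lesssim g_-$. Otherwise it is $\lesssim A^{n-1}\sigma\psi_+\kappa^2\asymp X_\alpha$.

(b) *$0<\kappa\le\sigma/2$.* Then $w_{\rm in}=0$, $g_+=0$ and $A\asymp\psi_-$. Furthermore,
$$
\sigma F\lesssim A^{n-1}\sigma(\sigma+\psi_+)\psi_+\kappa\lesssim A^{n-1}\sigma^2(\psi_++\kappa)^2\lesssim g_-.
$$

(c) *$\kappa>\sigma/2$ and $\sigma+\kappa'\le\psi_+$.* Then $w_{\rm out}=u_+-m_+\ge\sigma$ and $w_{\rm in}\le(u_--m_-)^+$. Since $m_-\ge m_+$, we get $\Delta w\ge\sigma$.

(d) *$\kappa>\sigma/2$ and $\sigma+\kappa'>\psi_+$.* Then $A\lesssim\kappa$, so $\sigma F\lesssim X_\alpha$. It suffices to use $|\Delta w|\lesssim\sigma$.

This proves (5.8). By (2.3), (5.5) and (5.7), we have $\int_0^T\sum|\alpha|F^+\,dt\lesssim B$, where the sum runs over the increasing undercompressive fronts of $u$ with $\psi>0$. Since $|F|=2F^+-F$, (2.4) allows us to replace $F^+$ by $|F|$. The symmetries (5.1) cover the remaining narrowing fronts. Hence $\int_0^TM_1\,dt\lesssim B$.

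**Step 5: Passage to the limit.** For fixed step data, $N_0$ does not depend on $h$. So $B\to V\|\psi(0)\|$ as $h\to0$, and Lemma 2.4 gives the estimate on $[0,T]$ for such data. A second application of that lemma gives it for all data of bounded variation. Finally let $T\to\infty$. ∎

## 6. Failure of the Sharp Estimate and Classification of Fluxes

Repeated splitting and merging of shocks is a known difficulty in interaction estimates for a single solution [1, 3]. Here we use it to disprove (1.4). Let $f$ be smooth and let $u_1<u_2$ satisfy
$$
f(u_1)=f(u_2)=f'(u_2)=0,\quad f'(u_1)>0,\quad f>0\text{ on }(u_1,u_2),\quad f\text{ convex near }u_2. \tag{6.1}
$$
We consider two situations.

- **(S)** There is $u_3>u_2$ such that $f(u_3)=0$ and $f\ge0$ on $[u_2,u_3]$.
- **(D)** The point $u_2$ is a zero of $f$ of finite order $j\ge4$.

For example, $f=u^2-u^4$ satisfies (S) with the states $-1,0,1$.

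**Theorem 6.1.** *Assume (6.1) and either (S) or (D). Then there is a family of pairs of entropy solutions, with values in a fixed compact interval and with $V$ bounded, along which*
$$
\frac1{\|\psi(0)\|}\int_0^\infty M_1\,dt\longrightarrow\infty.
$$
*Under (S), the same holds for $M_p$, for every $0<p<2$.*

*Proof.* Rescale time so that $f'(u_1)=1$. Let $\delta>0$ be small and set $I=[u_1-\delta,u_1+\delta]$. Constants are independent of $\delta$.

**Step 1: A strong shock.** Fix $q_0\in(u_1,u_2)$ such that $f$ is convex on $[q_0,u_2]$. For $l\in I$, the function $f[l,\cdot\,]$ is bounded below by a positive constant on $(l,q_0]$. It exceeds $-C_0\delta$ on $[q_0,u_2]$, for some $C_0$.

Choose $u_*\in(q_0,u_2)$ with $f'(u_*)=-C_0\delta$. Then $u_*\to u_2$ and $f(u_*)=o(\delta)$ as $\delta\to0$. The function $f[l,\cdot\,]$ decreases on $[q_0,u_*]$, so its minimum on $(l,u_*]$ is attained at $u_*$.

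Under (S), put $\rho=u_3-u_2$. Under (D), put $\rho=\vartheta\delta^{1/(j-1)}$ and $u_3=u_2+\rho$, with $\vartheta\le1$ to be chosen. In both cases $f\ge0$ on $[u_*,u_3]$.

A Riemann problem with left state $u_-\in I$ and right state in $[u_*,u_3]$ therefore begins with a shock to some state $u_+\ge u_*$. The speed $\lambda$ of any such admissible shock satisfies
$$
-\frac{f(u_-)}{u_+-u_-}\le\lambda\le f[u_-,u_*].
$$
Hence, with $\varepsilon=c_0\delta$ for a small constant $c_0$ independent of $\vartheta$,
$$
|\lambda|\le C\delta,\qquad \lambda\le-\varepsilon\ \text{ if }u_-=u_1+\delta,\qquad \lambda\ge\varepsilon\ \text{ if }u_-=u_1-\delta. \tag{6.2}
$$
Under (D), fix $\vartheta$ sufficiently small. In both cases we then have
$$
f(u_3)\le\varepsilon\rho/8,\qquad u_3-u_*\le C\rho,\qquad \rho/\delta\to\infty. \tag{6.3}
$$

**Step 2: The solutions.** Let $\ell>5$ be a constant to be chosen. Put $N=\lfloor c_1/(\ell\delta)\rfloor$ and $T=N\ell$, with $c_1$ small. Take
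$$
u(x,0)=\begin{cases}u_3&\text{for }x>0,\\ u_1+\delta&\text{on }[-i\ell-3,-i\ell],\quad 0\le i<N,\\ u_1-\delta&\text{elsewhere},\end{cases}
\qquad v(x,t)=u(x+\varepsilon,t).
$$
Then $V\le C$ and $\|\psi(0)\|\le C\delta$.

The solution $u$ has a Lipschitz shock curve $x=Y(t)$ issuing from the origin. On its right, $u(t)$ is nondecreasing with values in $[u_*,u_3]$. On its left, $u$ takes values in $I$, and the waves, of speed $1+O(\delta)$, run into the shock. To see this, use front tracking on meshes containing $u_1\pm\delta$, $u_*$ and $u_3$. By Step 1, every interaction preserves this structure, and the structure passes to the limit.

For small $c_1$, the left trace $u_-$ at time $t\le T$ depends only on the data within distance $1$ of $x=-t$. So
$$
u_-=u_1+\delta\ \text{ on }[i\ell+1,i\ell+2],\qquad u_-=u_1-\delta\ \text{ on }E_i=[i\ell+4,(i+1)\ell-1].
$$

**Step 3: An oscillating quantity.** Fix a smooth function $\eta$ equal to $0$ near $u_1$ and to $1$ near $[u_2,u_3]$. Then
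$$
J(t):=\int\eta(u)\psi\,dx=\int_{Y(t)}^{Y(t)+\varepsilon}(u_3-u)\,dx\le\varepsilon(u_3-u_+).
$$
The flux of the entropy $(u-u_2)^+$ is nonnegative. Hence $u\le u_2$ on $x<Y(i\ell+1)$ for all $t\ge i\ell+1$. By (6.2), $Y(i\ell+2)\le Y(i\ell+1)-\varepsilon$, and so
$$
J(i\ell+2)\ge\varepsilon\rho. \tag{6.4}
$$

Next, the nonnegative function $Z(t)=\int_{Y(t)}^\infty(u_3-u)\,dx$ vanishes at $t=0$ and satisfies
$$
Z'=f(u_3)-f(u_+)-Y'(u_3-u_+).
$$
By (6.2) and (6.3), $Z'\le\varepsilon\rho/8-J$ on each $E_i$. Elsewhere $Z'\le\varepsilon\rho/8+C_2\varepsilon\rho$, with $C_2$ independent of $\ell$. Since $Z(T)\ge0$, we get
$$
(\ell-5)\sum_i\min_{E_i}J\le N\varepsilon\rho\,(\ell/8+5C_2).
$$
Fix $\ell$ so large that $\sum_i\min_{E_i}J\le N\varepsilon\rho/2$. With (6.4), this shows that the total variation of $J$ on $[0,T]$ is at least $N\varepsilon\rho/2\ge c\rho$.

**Step 4: Conclusion.** By (2.8), $\int_0^TM_1\,dt\ge c\rho$. Since $\|\psi(0)\|\le C\delta$ and $\rho/\delta\to\infty$, the first claim follows.

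Under (S), $\rho$ is a constant, and the measure $|\partial_xu|\,dt$ has mass at most $C/\delta$ up to time $T$. For $p\ge1$, Hölder's inequality gives $\int_0^TM_p\,dt\ge c\,\delta^{p-1}$. This is much larger than $\delta$ when $p<2$. The case $p<1$ follows from the case $p=1$, because $F^u$ and $F^v$ are bounded. ∎

Theorems 3.1 and 6.1 show that $\int_0^\infty M_p\,dt\le C(f,K,V)\|\psi(0)\|$ holds for every smooth flux exactly when $p\ge2$. For $p=1$ we obtain the following classification.

**Corollary 6.2.** *Let $f$ be real analytic on $\mathbb R$, with $|f'(u)|\to\infty$ as $|u|\to\infty$. For instance, $f$ may be any polynomial of degree at least two. Then (1.4) holds on every compact interval $K$, with $C=C(f,K)$, if and only if $f''$ does not change sign or has exactly one real zero.*

*Proof.* Sufficiency follows from the end of Section 2 and from Theorem 5.1. For necessity, suppose that $f''$ changes sign and has at least two zeros. We are free to reflect $u$ and $x$, and to subtract affine functions from $f$. Write $f_q$ for $f$ minus its tangent at $q$.

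Suppose first that $f''$ changes sign only once. It then has another zero $u_2$, of even order. After reflections, $f$ is concave and then convex, and $u_2$ lies in the convex part. The function $f_{u_2}$ is positive from the inflection point up to $u_2$, where it vanishes. To the left of the inflection point it is concave and tends to $-\infty$. It therefore has a simple zero $u_1$ there, and it satisfies (6.1) and (D).

Suppose next that $f''$ changes sign at least twice. Replacing $f$ by $-f$ if necessary, we may assume that every $f_q$ tends to $-\infty$ at $-\infty$. There is a point where $f''$ passes from positive to negative. For $q$ slightly to its left, $f_q$ is positive on a punctured neighborhood of $q$ and takes negative values on both sides of $q$.

Choose such a $q$ so that $f'(q)$ avoids the countably many values taken by $f'$ at the zeros of $f''$. Let $u_1<q<u_3$ be the nearest points at which $f_q$ changes sign. By the choice of $q$, the zero $u_1$ is simple. Let $u_2\le q$ be the next zero of $f_q$. It has even order, so $f_q$ satisfies (6.1) and (S).

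In both cases Theorem 6.1 applies. ∎
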